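\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rs}{\rho^\sharp}
\numberwithin{equation}{section}

\begin{document}
\title{The Aw-Rascle traffic model:\\ a rigorous Enskog-type kinetic derivation beyond shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Aw-Rascle traffic model is the hydrodynamic limit of an Enskog-type kinetic equation with random follow-the-leader interactions, in a quasi-invariant regime. Earlier kinetic derivations are formal. Ours holds on every finite time interval and allows for shocks, contact discontinuities and vacuum. Let $\varepsilon$ be the Knudsen number and $H$ the mean headway. For well-prepared data and small noise, the cumulative mass of the vehicles differs from that of the entropy solution by $O(\sqrt{H}+\sqrt{\varepsilon|\log H|}/H)$, and the distribution function converges to the monokinetic Maxwellian. The proof rests on a kinetic counterpart of the Aw-Rascle Lagrangian marker.
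\end{abstract}

\section{Introduction}
Since the work of Prigogine and Herman~\cite{PH}, kinetic theory has been used to relate the behaviour of single drivers to the aggregate flow of traffic. A natural target for this programme is the second order model of Aw and Rascle~\cite{AR} and Zhang~\cite{Z},
\begin{equation}
\partial_t\bar\rho+\partial_x(\bar\rho\bar u)=0,\qquad
\partial_t(\bar\rho\bar w)+\partial_x(\bar\rho\bar u\bar w)=0,\qquad \bar w=\bar u+p(\bar\rho),
\label{AR}
\end{equation}
in which no wave is faster than the vehicles. Here $\bar\rho$ is the density, $\bar u$ the mean speed, $p$ the traffic pressure and $\bar w$ a marker carried by each vehicle.

Klar and Wegener~\cite{KW} recognised that a kinetic description leading to~\eqref{AR} should be of Enskog type, meaning that interacting vehicles are a headway apart. Dimarco and Tosin~\cite{DT} identified binary interactions which produce~\eqref{AR} and expressed $p'$ through the sensitivity of the drivers. Their derivation was extended to optimal velocity dynamics~\cite{CPT}, to driver-assist vehicles~\cite{DTZ} and to distributed headways~\cite{CT}. These arguments are formal. They truncate a Taylor expansion in the headway and close the moment equations with a local equilibrium. In~\cite{DT,CT} the outcome is a non-conservative equation for the speed, which does not determine the motion of shocks.

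Convergence theorems for~\eqref{AR} are known from other starting points. One is a deterministic line of vehicles, each with an exactly conserved marker~\cite{AKMR,DFR,MM}; see also~\cite{CGHS} for non-local car-following dynamics. Another is a non-local macroscopic system, in which the transport of the marker is postulated~\cite{MS,ACCGK}. In a kinetic description, by contrast, vehicles at the same position have different speeds, overtake one another and change speed at random. No marker is conserved along their paths, and no uniform bound on the density is given in advance. Monokinetic limits have been justified for alignment models by relative entropy~\cite{FK}, but that approach requires a smooth limit. To our knowledge, no convergence theorem from an Enskog-type traffic equation to~\eqref{AR} is available, even for smooth solutions.

In this paper we prove such a theorem. Our contributions are the following:
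\begin{itemize}
\item we show that the unexpanded Enskog-type equation has an exact conservation law corresponding to the second equation in~\eqref{AR};
\item we prove an exponential moment estimate for a kinetic marker, which yields both a density bound and the monokinetic closure;
\item we obtain convergence to the entropy solution of~\eqref{AR} on every finite time interval, with an explicit rate. The pressure may be non-linear and a small amount of driver noise is allowed.
\end{itemize}
The price is a restriction on the scales: the strength $\gamma$ of one interaction has to vanish faster than the headway. The limit at fixed $\gamma$, considered formally in~\cite{DT}, is not covered.

Three ideas come from earlier work. Adding a non-local function of the positions to the speed, so as to absorb an alignment force, is the first order reformulation of the one-dimensional Cucker-Smale model~\cite{HKPZ,PP}. Passing to a local limit through the Hamilton-Jacobi equation for the cumulative mass was done for scalar non-local laws by Keimer and Pflug~\cite{KP}. Our Lemma~\ref{lem:diss} adapts the entropy production estimates of Coclite, De Nitti and Huang~\cite{CDH}.

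The paper is organised as follows. Section~\ref{s:micro} introduces the interactions and the kinetic equation. Section~\ref{s:macro} specifies the solution of~\eqref{AR} to be reached. Section~\ref{s:hydro} states and proves the hydrodynamic limit, and Section~\ref{s:concl} collects some conclusions and open problems.

\section{Microscopic binary interactions and Enskog-type description}
\label{s:micro}
Let $f(t,x,v)$, with $x\in\R$ and $v\in[0,1]$, be the distribution function of the vehicles, of total mass $1$. We set
$$ \rho:=\int_0^1f\,dv,\qquad \rho u:=\int_0^1vf\,dv,\qquad M(t,x):=\int_{-\infty}^x\rho(t,y)\,dy. $$
A vehicle in $x$ interacts with leaders in $x+Hh$, where $H>0$ is the mean headway in macroscopic units. As in~\cite{CT}, the variable $h$ is distributed with a bounded density $\kappa$:
\begin{equation}
0\le\kappa\le B,\qquad \operatorname{supp}\kappa\subseteq[0,R],\qquad \int\kappa(h)\,dh=\int h\kappa(h)\,dh=1.
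\label{kappa}
\end{equation}
The tail $\Phi(h):=\int_h^\infty\kappa$, $h\ge0$, is then also a probability density. We define
\begin{align}
\Lambda(t,x)&:=\int\kappa(h)\rho(t,x+Hh)\,dh,\nonumber\\
W(t,x)&:=\int\Phi(h)\rho(t,x+Hh)\,dh=\frac1H\int\kappa(h)\bigl(M(t,x+Hh)-M(t,x)\bigr)\,dh.
\label{W}
\end{align}
We call $W$ the \emph{perceived density}. Notice that $H\partial_xW=\Lambda-\rho$.

The interaction rule is
\begin{equation}
v'=v+\gamma\lambda(W)(v_\ast-v)+D(v)\eta,\qquad v_\ast'=v_\ast.
\label{rule}
\end{equation}
This is the rule of~\cite{DT}, with the sensitivity $\lambda$ evaluated at the perceived density. For constant $\lambda$ the two rules coincide. We assume that:
\begin{itemize}
\item $\lambda$ is continuous and $0<\lambda_0\le\lambda\le\lambda_1$. With $p(\rho):=\int_0^\rho\lambda$, the function $g(\rho):=\rho p(\rho)$ is strictly convex, as is customary for~\eqref{AR};
\item $D\in C^1([0,1])$, $D\ge0$, $D(0)=D(1)=0$ and $|D'|\le1$;
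\item $\eta$ is a centred random variable with $|\eta|\le\sigma$. Moreover $0<\gamma\le1$ and $\gamma\lambda_1+\sigma\le\frac12$.
\end{itemize}
Consequently $v'\in[0,1]$ and $\partial v'/\partial v\ge\frac12$.

Denoting by $\langle\cdot\rangle$ the expectation in $\eta$, the Enskog-type equation with Knudsen number $\varepsilon$ reads
\begin{multline}
\frac{d}{dt}\iint\varphi f\,dv\,dx=\iint(\partial_t\varphi+v\partial_x\varphi)f\,dv\,dx\\
+\frac1\varepsilon\iiiint\kappa(h)\langle\varphi(t,x,v')-\varphi(t,x,v)\rangle f(t,x,v)f(t,x+Hh,v_\ast)\,dv_\ast\,dh\,dv\,dx.
\label{enskog}
\end{multline}
Throughout, we impose the balance
\begin{equation}
\varepsilon=\gamma H,
\label{balance}
\end{equation}
under which the pressure law found in~\cite{DT} becomes $p'=\lambda$. A \emph{solution} is a non-negative, compactly supported $f\in C([0,T];L^1)\cap L^\infty$ which satisfies~\eqref{enskog} for all Lipschitz $\varphi$. For a solution, $M$ and $W$ are Lipschitz, $\partial_tM=-\rho u$, and the support of $\rho$ spreads with speed at most $1$.

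\begin{proposition}
For every bounded, compactly supported probability density $f_0$ and every $T>0$, equation~\eqref{enskog} has a solution with datum $f_0$.
\end{proposition}
\begin{proof}
Replace $W$ in~\eqref{rule} by a given continuous $\tilde W\ge0$. The interaction operator is then bilinear and bounded on $L^1$, because $\Lambda\le B\|f\|_1/H$. Since $\partial v'/\partial v\ge\frac12$, its gain part is at most $2\Lambda\|f\|_\infty$. Picard iteration along free trajectories gives a unique non-negative solution, which conserves mass and satisfies $\|f(t)\|_\infty\le\|f_0\|_\infty e^{2Bt/(\varepsilon H)}$.

The resulting $W$ has a Lipschitz bound and a compact support independent of $\tilde W$. If $\tilde W_n\to\tilde W$ uniformly, the maps $v\mapsto v'$ converge in $C^1$, so the interaction operators converge strongly in $L^1$. By Gronwall's inequality the solutions converge in $C([0,T];L^1)$, hence $W_n\to W$ uniformly. Schauder's theorem gives a fixed point of $\tilde W\mapsto W$.
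\end{proof}

Our results apply to every solution, so uniqueness is not needed.

The choice of $W$ is explained by the following computation. By~\eqref{balance}, the mean acceleration of a vehicle is $\lambda(W)A$, where
$$ A(t,x,v):=\frac1H\iint\kappa(h)(v_\ast-v)f(t,x+Hh,v_\ast)\,dv_\ast\,dh. $$
From $\partial_tM=-\rho u$ and~\eqref{W} we obtain
\begin{equation}
(\partial_t+v\partial_x)M=\rho(v-u),\qquad
(\partial_t+v\partial_x)p(W)=-\lambda(W)A-\frac{\lambda(W)}{H}\rho(v-u).
\label{kin}
\end{equation}
Thus the mean acceleration cancels in the evolution of the \emph{kinetic marker} $v+p(W)$. What remains is a relaxation among the vehicles which occupy the same position, and it has zero average. Choosing $\varphi=\chi(t,x)(v+p(W))$ in~\eqref{enskog}, with $\chi$ arbitrary, we find
\begin{equation}
\partial_t\bigl(\rho(u+p(W))\bigr)+\partial_x\Bigl(\rho u(u+p(W))+\int_0^1(v-u)^2f\,dv\Bigr)=0.
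\label{exact}
\end{equation}
This conservation law is exact for all $\gamma$, $\sigma$ and $H$. It shows that the kinetic equation singles out the conservative form~\eqref{AR}.

\section{Entropy solutions of the Aw-Rascle model}
\label{s:macro}
Let $\rho_0$ be a bounded, compactly supported probability density and $M_0(x):=\int_{-\infty}^x\rho_0$. We prescribe the marker as a function $w_0:[0,1]\to[0,1]$ of the cumulative mass, extended to $\R$ by constants. The initial speed is $u_0=w_0(M_0)-p(\rho_0)$. We assume that:
\begin{itemize}
\item $u_0\ge0$ almost everywhere;
\item $w_0$ is piecewise Lipschitz, with finitely many jump points $m_i\in(0,1)$, at which it equals one of its one-sided limits;
\item for some $c_0>0$ we have $\rho_0\ge c_0$ almost everywhere on the sets $\{|M_0-m_i|<c_0\}$.
\end{itemize}
The density needs no regularity, and may vanish away from the jumps of the marker. We put $\rs:=p^{-1}(3)$. From now on $C$ denotes constants which depend only on $T$, $R$, $\lambda$, $\rho_0$ and $w_0$.

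We shall use the following consequence of strict convexity. Let $a_n\ge0$ converge weakly-$\ast$ to $a$ in $L^\infty$ of a bounded set. Then
\begin{equation}
\limsup_n\int g(a_n)\le\int g(a)\quad\Longrightarrow\quad a_n\to a\ \text{ in }L^1.
\label{convex}
\end{equation}
Indeed, the integral of $g(a_n)-g(a)-g'(a)(a_n-a)\ge0$ tends to zero, which forces convergence in measure.

\subsection{Lipschitz markers}
For a Lipschitz function $w:\R\to[0,1]$, consider the equation for the cumulative mass
\begin{equation}
\partial_tN+\partial_xN\bigl(w(N)-p(\partial_xN)\bigr)=0,\qquad N(0,\cdot)=M_0.
\label{HJ}
\end{equation}
We rely on the classical theory of viscosity solutions~\cite{CL,S}. If $\cH(z,q)$ is continuous, and Lipschitz in $z$ uniformly in $q$, then $\partial_tN+\cH(N,\partial_xN)=0$ has a unique bounded uniformly continuous solution for each datum in that class. The comparison principle holds, the sup-norm distance between two solutions grows at most exponentially, and the solution is the locally uniform vanishing viscosity limit.

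\begin{lemma}
\label{lem:HJ}
Problem~\eqref{HJ} has a unique Lipschitz viscosity solution $N=N[w]$ with $0\le\partial_xN\le\rs$. It satisfies $M_0(x-t)\le N(t,x)\le M_0(x+t)$. The functions $\bar\rho=\partial_xN$, $\bar w=w(N)$ and $\bar u=\bar w-p(\bar\rho)$ solve~\eqref{AR} weakly. For every smooth convex $U$, with $\Gamma'=U'g'$, they also satisfy the entropy inequality
\begin{equation}
\partial_tU(\bar\rho)+\partial_x\bigl(\bar wU(\bar\rho)-\Gamma(\bar\rho)\bigr)+\bigl(\bar\rho U'(\bar\rho)-U(\bar\rho)\bigr)\partial_x\bar w\le0.
\label{entropy}
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ be the solution for $\cH(z,q):=\min\{q_+,\rs\}w(z)-g(q_+)$. Comparison with its translates shows that $N$ is non-decreasing and Lipschitz in $x$, hence also Lipschitz in $t$.

We have $p(\rho_0)\le1$, and $|\cH(z,q)|\le q$ for $0\le q\le p^{-1}(1)$. Therefore $M_0(x-t)$ is a subsolution and $M_0(x+t)$ a supersolution. A further comparison gives $N(t+s,x)\le N(t,x+s)$ for $s>0$, so that $\partial_xN+\cH(N,\partial_xN)\ge0$ almost everywhere. For $q\ge\rs$, however, $q+\cH(z,q)\le q+\rs-3q<0$. Hence $\partial_xN<\rs$ and the truncation is inactive.

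If $\Omega'=w$, then $\nabla_{t,x}N=(-\bar\rho\bar u,\bar\rho)$ and $\nabla_{t,x}\Omega(N)=(-\bar\rho\bar u\bar w,\bar\rho\bar w)$. Equality of mixed derivatives gives~\eqref{AR}.

Finally, let $\partial_tN^\nu+\cH(N^\nu,\partial_xN^\nu)=\nu\partial_x^2N^\nu$ with datum $M_0$. By comparison with translates, $\rho^\nu=\partial_xN^\nu$ is non-negative and bounded uniformly in $\nu$. Since $N^\nu\to N$, we have $\rho^\nu\rightharpoonup\bar\rho$ and, from the equations, $\cH(N^\nu,\rho^\nu)\rightharpoonup\cH(N,\bar\rho)$. The function $q\mapsto\min\{q,\rs\}w$ is concave, so~\eqref{convex} yields $\rho^\nu\to\bar\rho$ in $L^1_{\rm loc}$. Moreover $\partial_xw(N^\nu)$ converges weakly-$\ast$ to $\partial_x\bar w$. We differentiate the viscous equation in $x$, multiply by $U'(\rho^\nu)$, discard the term $-\nu U''(\partial_x\rho^\nu)^2\le0$ and let $\nu\to0$. This gives~\eqref{entropy}.
\end{proof}

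\subsection{Contact discontinuities}
For $\ell>0$ we introduce the envelopes
$$ w_\ell^+(m):=\sup_{s\in\R}\Bigl\{w_0(m+s)-\Bigl(\tfrac{|s|}{\ell}-1\Bigr)_+\Bigr\},\qquad
w_\ell^-(m):=\inf_{s\in\R}\Bigl\{w_0(m+s)+\Bigl(\tfrac{|s|}{\ell}-1\Bigr)_+\Bigr\}. $$
They take values in $[0,1]$ and are $\frac1\ell$-Lipschitz. The upper envelope increases with $\ell$ and satisfies
\begin{equation}
\sup_{|s|\le\ell}w_0(m+s)\le w^+_\ell(m)\le\sup_{|s|\le2\ell}w_0(m+s).
\label{env}
\end{equation}
The symmetric statements hold for $w^-_\ell$, and $\int_0^1(w_\ell^+-w_\ell^-)\,dm\le C\ell$. We write $N^\pm_\ell:=N[w^\pm_\ell]$.

\begin{proposition}
\label{prop:N}
There is a unique function $N$ such that, for all $\ell>0$,
\begin{equation}
N_\ell^+\le N\le N_\ell^-\le N_\ell^++C\ell\qquad\text{on }[0,T]\times\R.
\label{sandwich}
\end{equation}
It equals $N[w_0]$ if $w_0$ is Lipschitz. In general $\bar\rho=\partial_xN$, $\bar w=w_0(N)$ and $\bar u=\bar w-p(\bar\rho)$ solve~\eqref{AR} weakly, and they satisfy~\eqref{entropy} on the open set where $N$ differs from every $m_i$. Furthermore,
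\begin{equation}
\int_0^T\!\!\int g(\bar\rho)\,dx\,dt=T\int_0^1w_0\,dm-\int\bigl(M_0-N(T,\cdot)\bigr)\,dx.
\label{gint}
\end{equation}
\end{proposition}
\begin{proof}
Comparison gives $N^+_\ell\le N^-_{\ell'}$ for all $\ell,\ell'$. To prove the last inequality in~\eqref{sandwich} we may take $\ell$ small.

Fix $\chi\in C_c^\infty(0,1)$ with $|\chi|\le1$, supported within distance $c_0/2$ of the $m_i$, equal to $-1$ near the upward jumps and to $1$ near the downward ones. Put $\theta(m):=m+4\ell\chi(m)$. By~\eqref{env},
$$ w^+_\ell(\theta(m))\le w^-_\ell(m)+C\ell. $$
Indeed, near an upward jump this compares the values of $w_0$ on $[m-6\ell,m-2\ell]$ with those on $[m-2\ell,m+2\ell]$. Downward jumps are symmetric, and elsewhere $w_0$ is Lipschitz.

Let $\tilde N(t,x):=\theta\bigl(N_\ell^-(t,x-c(1+t))\bigr)$ with $c>0$. Write $q=\partial_xN^-_\ell$ and $\tilde q=\theta'q$. Since $\theta$ is smooth and increasing, the following computation holds in the viscosity sense:
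$$ \partial_t\tilde N+\tilde q\bigl(w^+_\ell(\tilde N)-p(\tilde q)\bigr)
=\tilde q\bigl(w^+_\ell(\theta(N^-_\ell))-w^-_\ell(N^-_\ell)+p(q)-p(\tilde q)-c\bigr)\le\tilde q\,(C\ell-c). $$
Choose $c$ to be a large multiple of $\ell$, so that $\tilde N$ is a subsolution for $w^+_\ell$. Wherever $\chi(M_0(x-c))\ne0$, we have $M_0(x)-M_0(x-c)\ge\min\{c_0c,c_0/2\}\ge4\ell$. Hence $\tilde N(0,\cdot)\le M_0$. It follows that $\tilde N\le N^+_\ell$, and so $N^-_\ell\le N^+_\ell+C\ell$.

Thus $N^\pm_\ell$ converge uniformly to a Lipschitz function $N$ satisfying~\eqref{sandwich}. By stability of viscosity solutions, $N$ solves~\eqref{HJ} with $w=w_0$ wherever it differs from the $m_i$. On $\{N=m_i\}$ its gradient vanishes almost everywhere. So the equation holds almost everywhere, which gives~\eqref{AR} as before and~\eqref{gint} upon integration.

The analogue of~\eqref{gint} for $N^+_\ell$, together with~\eqref{convex}, shows that $\partial_xN^+_\ell\to\bar\rho$ in $L^1$. Away from the $m_i$ the functions $w^+_\ell$ are locally Lipschitz uniformly in small $\ell$, so~\eqref{entropy} passes to the limit there.
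\end{proof}

We call $(\bar\rho,\bar u)$ the \emph{entropy solution} of~\eqref{AR}.

\begin{remark}
By comparison, any function with datum $M_0$ which is a supersolution for every $w^+_\ell$ and a subsolution for every $w^-_\ell$ coincides with $N$. Smooth solutions satisfy these inequalities, and so do shocks with $\rho_l<\rho_r$, by concavity of the flux. A contact discontinuity of speed $\bar u$ satisfies them because $w^-_\ell\le\bar u+p(q)\le w^+_\ell$ on it for all $q$ between $\rho_l$ and $\rho_r$. Hence $N$ reproduces the waves of~\cite{AR}.
\end{remark}

\section{Hydrodynamics from the Enskog-type description}
\label{s:hydro}
We say that a bounded kinetic datum $f_0$ with density $\rho_0$ is \emph{prepared with accuracy} $\alpha>0$ if, almost everywhere on $\{f_0>0\}$,
\begin{equation}
w^-_\alpha(M_0)-\alpha\le v+p(W(0,x))\le w^+_\alpha(M_0)+\alpha.
\label{prep}
\end{equation}
Such data exist with $\alpha=(1+R\rs)H$. It suffices to choose the speeds in $[0,1]$ within distance $H$ of $(w_0(M_0)-p(W(0,x)))_+$. Indeed, $u_0\ge0$ implies that $p(W(0,x))$ is at most the supremum of $w_0$ over $[M_0(x),M_0(x)+R\rs H]$.

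The small parameter of the problem is
\begin{equation}
\e:=\sqrt H+\alpha+\sqrt{s|\log H|},\qquad\text{where}\quad s:=B\,\frac{\gamma^2+\sigma^2}{\varepsilon}.
\label{err}
\end{equation}

\begin{theorem}
\label{main}
Let the assumptions of Sections~\ref{s:micro} and~\ref{s:macro} hold, and let $T>0$. There are $C,\e_0>0$, depending only on $T$, $R$, $\lambda$, $\rho_0$ and $w_0$, with the following property. Let $f$ be a solution of~\eqref{enskog}, \eqref{balance} whose datum satisfies~\eqref{prep}, and let $\e\le\e_0$.
\begin{enumerate}
\item[(i)] We have $W\le C$ and
$$ \sup_{t\in[0,T],\,x\in\R}\left|\int_{-\infty}^x\bigl(\rho(t,y)-\bar\rho(t,y)\bigr)\,dy\right|\le C\e. $$
\item[(ii)] Suppose also that $\kappa$ is fixed and positive almost everywhere in $(0,R)$. As $\e\to0$, we have $W\to\bar\rho$ in $L^1((0,T)\times\R)$, and
$$ f\rightharpoonup\bar\rho(t,x)\,\delta(v-\bar u(t,x)) $$
weakly as measures on $[0,T]\times\R\times[0,1]$.
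\end{enumerate}
\end{theorem}

For fixed $\kappa$, $\sigma\le\gamma$ and $\alpha=O(H)$, the error is $O(\sqrt H+\sqrt{\varepsilon|\log H|}/H)$. For example, $\gamma=H^2$ and $\varepsilon=H^3$ give the rate $\sqrt{H|\log H|}$. The constant in (i) does not depend on $B$. Therefore $\kappa$ may concentrate, during the limit, on the constant headway used in~\cite{DT}.

\begin{remark}
Condition~\eqref{prep} cannot be replaced by $f_0\rightharpoonup\rho_0\delta(v-u_0)$. Take $\sigma=0$, $\rho_0$ constant on an interval, $u_0$ constant and all speeds in $[u_0,u_0+H]$. Rule~\eqref{rule} preserves this range, so $\rho$ converges to a rigid translation of $\rho_0$. The entropy solution with constant marker has instead a rarefaction at the front. Here~\eqref{prep} fails only for a mass $O(H)$ of leading vehicles, which hold back all the others.
\end{remark}

The proof occupies the rest of this section. We set
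$$ k:=\sqrt{|\log H|/s}. $$
For small $\e$ we then have
\begin{equation}
k^2s=|\log H|,\qquad 1\le|\log H|\le k\e,\qquad k(\gamma\lambda_1+\sigma)\le1.
\label{k}
\end{equation}
The last inequality follows from $k^2(\gamma^2+\sigma^2)=\varepsilon|\log H|/B\le RH|\log H|$, because $B\ge1/R$ and $\varepsilon\le H$.

\subsection{Concentration of the kinetic marker}
\begin{lemma}
\label{lem:exp}
Let $w$ be Lipschitz with $H|w'|\le\lambda_0$, and put $r:=v+p(W)-w(M)$. For either sign, $E(t):=\iint e^{\pm kr}f\,dv\,dx$ satisfies
$$ E'(t)\le C|\log H|\,\frac{\|\Lambda(t)\|_\infty}{B}\,E(t). $$
\end{lemma}
\begin{proof}
Let $F(r):=e^{\pm kr}$ and take $\varphi=F(r)$ in~\eqref{enskog}. By~\eqref{kin},
$$ (\partial_t+v\partial_x)r=-\lambda(W)A-\Bigl(\frac{\lambda(W)}H+w'(M)\Bigr)\rho(v-u). $$
An interaction changes $r$ by $\Delta=v'-v$, with $\langle\Delta\rangle=\gamma\lambda(W)(v_\ast-v)$ and $\langle\Delta^2\rangle\le\gamma^2\lambda_1^2+\sigma^2$. Since $k|\Delta|\le1$,
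$$ F(r+\Delta)-F(r)\le F'(r)\Delta+k^2\Delta^2F(r). $$
By~\eqref{balance}, the linear term contributes $\iint F'(r)\lambda(W)Af$, which cancels the first transport term. Hence
$$ E'\le-\int\Bigl(\frac{\lambda(W)}H+w'(M)\Bigr)\rho\Bigl[\int_0^1F'(r)(v-u)f\,dv\Bigr]dx
+\frac{k^2(\gamma^2\lambda_1^2+\sigma^2)}{\varepsilon}\|\Lambda\|_\infty E. $$
The function $v\mapsto F'(r)$ is non-decreasing and $\int(v-u)f\,dv=0$. Subtracting the value of $F'(r)$ at $v=u$, we see that the square bracket is non-negative. So is its coefficient, by the assumption on $w'$. We drop this term and use~\eqref{k}.
\end{proof}

To close this estimate we need to bound $\Lambda$. A dense cluster would contain many vehicles with a large marker, and the estimate itself excludes this.

\begin{lemma}
\label{lem:dens}
Let $\e$ be small. At every time $t\le T$, each interval of length $RH$ carries mass at most $KH$, where $K:=4R(2R+1)\rs$. In particular $W\le K$ and $\Lambda\le BK$. Moreover, for $\ell\ge\max\{\alpha,H/\lambda_0\}$, the functions $r^\pm:=v+p(W)-w_\ell^\pm(M)$ satisfy
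\begin{equation}
\iint e^{kr^+}f\,dv\,dx+\iint e^{-kr^-}f\,dv\,dx\le e^{Ck\e},
\label{conc}
\end{equation}
with $C$ independent of $\ell$.
\end{lemma}
\begin{proof}
Consider first $w\equiv1$ and $E=\iint e^{kr}f$. By~\eqref{prep}, $E(0)\le e^{k\alpha}$. Notice also that $\Phi(\frac12)\ge\frac1{2R}$, since $1=\int\Phi\le\frac12+R\Phi(\frac12)$.

Suppose that an interval of length $H/2$ carries mass at least $4R\rs H$. Each vehicle in the rear half of this mass has at least $2R\rs H$ of it ahead, within distance $H/2$. For such a vehicle $W\ge\rs$, and therefore $r\ge2$. By~\eqref{k} we obtain, for small $\e$,
$$ E\ge2R\rs He^{2k}>e^k. $$

Consequently, as long as $E\le e^k$ there is no such interval, and the asserted mass bound follows by covering. On that time interval Lemma~\ref{lem:exp} gives
$$ E(t)\le e^{k\alpha+C|\log H|}\le e^{Ck\e}\le e^{k/2}. $$
By continuity of $E$, the mass bound holds up to time $T$.

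Finally, we apply Lemma~\ref{lem:exp} with $w=w^\pm_\ell$. Since $\Lambda\le BK$ and $\pm r^\pm\le\alpha$ initially, we obtain~\eqref{conc}.
\end{proof}

\subsection{Convergence of the density}
We now prove (i). Estimate~\eqref{conc} does not bound the marker pointwise, so a maximum principle is not directly available. We replace the maximum by an exponential average.

Take $\ell=C_1\e$, with $C_1\ge1$ large and fixed below. Define the sup-convolution
$$ \psi(t,x):=\max_{y\in\R}\Bigl\{N^+_{4\ell}(t,y)-\frac{(x-y)^2}{2\sqrt H}\Bigr\}. $$
This function is Lipschitz, with $0\le\psi\le1$, $0\le\partial_x\psi\le\rs$ and $0\le\psi-N^+_{4\ell}\le C\sqrt H$. Moreover $\psi+x^2/(2\sqrt H)$ is convex in $x$. If $y$ is a maximiser, a translate of $\psi$ touches $N^+_{4\ell}$ from above at $(t,y)$. Hence, almost everywhere,
\begin{equation}
\partial_t\psi+\partial_x\psi\bigl(w^+_{4\ell}(z)-p(\partial_x\psi)\bigr)\le0,\qquad z:=N^+_{4\ell}(t,y),\quad|z-\psi|\le C\sqrt H.
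\label{sub}
\end{equation}
With $\beta:=H^2$, we put
$$ Y(t):=\sup_x(\psi-M),\qquad G:=Y-(\psi-M),\qquad I(t):=\int\rho\,e^{(\psi-M)/\beta}dx,\qquad\omega:=\frac{\rho\,e^{(\psi-M)/\beta}}{I}. $$
Thus $G\ge0$ and $\omega$ is a probability density. Also $Y\ge0$, because $\psi-M$ vanishes far to the left.

\paragraph{The average controls the maximum.}
For any $x_0$, since $\psi$ is non-decreasing and at most $1$,
$$ I\ge e^{\psi(x_0)/\beta}\int_{M(x_0)}^1e^{-m/\beta}dm\ge\beta\bigl(e^{(\psi-M)(x_0)/\beta}-1\bigr). $$
Moreover $I\ge\int_0^1e^{-m/\beta}dm\ge\beta/2$. Therefore
\begin{equation}
e^{Y/\beta}\le\frac{3I}\beta,\qquad\omega\le\frac3\beta\,\rho\,e^{-G/\beta}.
\label{weight}
\end{equation}
Let $\hat r:=u+p(W)-w^+_\ell(M)$ be the local mean of $r^+$, so that $\rho e^{k\hat r}\le\int e^{kr^+}f\,dv$. Jensen's inequality, together with~\eqref{k}, \eqref{conc} and~\eqref{weight}, yields
\begin{equation}
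\int\omega G\,dx\le\beta\log\frac3\beta,\qquad
\int\omega\,\hat r_+\,dx\le\frac1k\log\Bigl(\frac3\beta\bigl(1+e^{Ck\e}\bigr)\Bigr)\le C\e.
\label{jensen}
\end{equation}

\paragraph{Evolution of the average.}
The continuity equation and $\partial_tM+u\partial_xM=0$ give
\begin{equation}
\frac d{dt}\,\beta\log I=\int\omega\,(\partial_t\psi+u\partial_x\psi)\,dx.
\label{dI}
\end{equation}
By~\eqref{sub},
\begin{equation}
\partial_t\psi+u\partial_x\psi\le\partial_x\psi\Bigl[\hat r+\bigl(p(\partial_x\psi)-p(W)\bigr)+\bigl(w^+_\ell(M)-w^+_{4\ell}(z)\bigr)\Bigr].
\label{three}
\end{equation}

For the pressure term, we use $M\ge\psi-Y$ at $x+Hh$ and $M=\psi-Y+G$ at $x$. Formula~\eqref{W}, the semiconvexity of $\psi$ and~\eqref{kappa} then give
$$ W\ge\frac1H\int\kappa(h)\bigl(\psi(x+Hh)-\psi(x)\bigr)\,dh-\frac GH\ge\partial_x\psi-\frac R2\sqrt H-\frac GH. $$
Hence $p(\partial_x\psi)-p(W)\le C(\sqrt H+G/H)$.

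For the marker term, suppose that $Y(t)\le\ell$. Where $G\le\ell$ we have $|\psi-M|\le\ell$, so $|z-M|\le2\ell$ if $C_1$ is large. Then~\eqref{env} gives $w_\ell^+(M)\le w^+_{4\ell}(z)$. Where $G>\ell$, the marker term is at most $1\le G/H$.

Combining~\eqref{jensen}--\eqref{three}, we find that, as long as $Y\le\ell$,
$$ \frac d{dt}\,\beta\log I\le C\Bigl(\e+\sqrt H+\frac\beta H\log\frac3\beta\Bigr)\le C\e. $$
Initially $\beta\log I\le Y\le C\sqrt H$. By~\eqref{weight}, it follows that $Y\le C_2\e$ as long as $Y\le\ell$, with $C_2$ independent of $C_1$. We choose $C_1>C_2$. Since $Y$ is continuous, $Y\le\ell$ on all of $[0,T]$, and therefore
$$ M\ge N^+_{4\ell}-\ell. $$

\paragraph{The opposite bound.}
Now let $\psi:=\min_y\{N^-_{4\ell}(t,y)+(x-y)^2/(2\sqrt H)\}$. This function is semiconcave and satisfies~\eqref{sub} with the differential inequality reversed, and with $w^-_{4\ell}$, $N^-_{4\ell}$ in place of $w^+_{4\ell}$, $N^+_{4\ell}$. Define $Y$, $G$, $I$ and $\omega$ with $M-\psi$ in place of $\psi-M$.

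Integrating over $m\in(0,M(x_0))$ gives~\eqref{weight} again. With $\hat r:=u+p(W)-w^-_\ell(M)$, estimate~\eqref{jensen} holds for $(-\hat r)_+$, by the second term in~\eqref{conc}. Furthermore,
$$ \frac d{dt}\,\beta\log I\le\int\omega\,\partial_x\psi\Bigl[-\hat r+\bigl(p(W)-p(\partial_x\psi)\bigr)+\bigl(w^-_{4\ell}(z)-w^-_\ell(M)\bigr)\Bigr]dx. $$
This time $W\le\partial_x\psi+\frac R2\sqrt H+G/H$, and the marker term is again at most $G/H$ while $Y\le\ell$. The same argument yields $M\le N^-_{4\ell}+\ell$.

By~\eqref{sandwich}, the two bounds imply $|M-N|\le C\e$. Together with Lemma~\ref{lem:dens}, this proves (i).

\subsection{Convergence to the monokinetic Maxwellian}
We keep $\ell=C_1\e$, so that $H/\ell\le\sqrt H$, and write
$$ w:=w^+_\ell,\qquad b:=w(M)-p(W). $$
Then $v-b=r^+=r^--(w^+_\ell-w^-_\ell)(M)$. Applying Jensen's inequality to both terms in~\eqref{conc}, and using $\int_0^1(w^+_\ell-w^-_\ell)\,dm\le C\ell$, we obtain
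\begin{equation}
\iint|v-b|f\,dv\,dx\le C\e\qquad\text{for all }t\le T.
\label{mono}
\end{equation}
Thus $f$ is nearly monokinetic. It remains to exclude oscillations of $W$. For a function $Z$ we write $Z^h(t,y):=Z(t,y-Hh)$.

\begin{lemma}
\label{lem:diss}
The quantity $d(h):=\int_0^T\!\int\rho\,|W-W^h|^2\,dy\,dt$ satisfies $\int\kappa(h)d(h)\,dh\le C\e$.
\end{lemma}
\begin{proof}
Differentiating~\eqref{W} in time gives
\begin{equation}
\frac H2\frac d{dt}\int W^2dx=\iint\kappa(h)\,\rho u\,(W-W^h)\,dy\,dh.
\label{W2}
\end{equation}
We split $\rho u=-\rho p(W)+\rho w(M)+\int(v-b)f\,dv$ and use, for bounded $Z$, the identity
\begin{equation}
\iint\kappa(h)\rho\,(Z^h-Z)\,dy\,dh=\int(\Lambda-\rho)Z\,dx=H\int Z\,\partial_xW\,dx.
\label{shift}
\end{equation}

Let $P'=p$. Since $P''\ge\lambda_0$,
$$ -p(W)(W-W^h)\le P(W^h)-P(W)-\frac{\lambda_0}2|W-W^h|^2. $$
The difference $P(W^h)-P(W)$ integrates to zero, by~\eqref{shift} with $Z=P(W)$.

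Next, with $Z=w(M)W$ we have
$$ w(M)(W-W^h)=-(Z^h-Z)+\bigl(w(M^h)-w(M)\bigr)W^h. $$
By~\eqref{shift}, the first term contributes $\frac H2\int w'(M)\rho W^2dx\le CH/\ell$. The second contributes at most $CH/\ell$, because $|M-M^h|\le KH$.

The last part of $\rho u$ contributes at most $C\e$, by~\eqref{mono} and $W\le K$. We conclude by integrating~\eqref{W2} in time, since $\int W^2dx\le K$.
\end{proof}

We can now prove (ii). Since $d\le K^2T$ and $\Phi\le1$, for every $L>0$ we have
$$ \int\Phi\,d\,dh\le CL\e+K^2T\,\bigl|\{h\in(0,R):\kappa(h)<1/L\}\bigr|. $$
Letting first $\e\to0$ and then $L\to\infty$ shows that $\int\Phi\,d\,dh\to0$.

Let $\zeta(t,x,v)$ be Lipschitz on $[0,T]\times\R\times\R$. By~\eqref{mono}, $\iiint\zeta f=\iint\rho\,\zeta(t,y,b)+O(\e)$. On the other hand,
$$ \iint W\zeta(t,x,b)\,dx\,dt=\iiint\Phi(h)\,\rho(t,y)\,\zeta(t,y-Hh,b^h)\,dh\,dy\,dt, $$
and $|b-b^h|\le KH/\ell+\lambda_1|W-W^h|$. The Cauchy-Schwarz inequality therefore gives
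\begin{equation}
\iiint\zeta f\,dv\,dx\,dt-\iint W\zeta(t,x,b)\,dx\,dt\longrightarrow0.
\label{closure}
\end{equation}

Take $\zeta=v$. The first integral equals $\int(M_0-M(T,\cdot))\,dx$. The second equals $\iint(Ww(M)-g(W))\,dx\,dt$, and $\int Ww(M)\,dx=\int_0^1w\,dm+O(H/\ell)$. All supports lie in a fixed bounded set, so (i) and~\eqref{gint} yield
$$ \iint g(W)\,dx\,dt\longrightarrow T\int_0^1w_0\,dm-\int\bigl(M_0-N(T,\cdot)\bigr)\,dx=\iint g(\bar\rho)\,dx\,dt. $$
Moreover, $W=\partial_x\int\Phi(h)M(t,x+Hh)\,dh$ is bounded and converges weakly-$\ast$ to $\bar\rho$, again by (i). Thus~\eqref{convex} gives $W\to\bar\rho$ in $L^1$.

Almost everywhere on $\{\bar\rho>0\}$, the function $N$ differs from every $m_i$, so that $w^+_\ell(M)\to w_0(N)$. Hence $W\zeta(t,x,b)\to\bar\rho\,\zeta(t,x,\bar u)$ in $L^1$. By~\eqref{closure},
$$ \iiint\zeta f\,dv\,dx\,dt\longrightarrow\iint\bar\rho\,\zeta(t,x,\bar u)\,dx\,dt, $$
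which completes the proof of Theorem~\ref{main}. \qed

\section{Conclusions}
\label{s:concl}
We have shown that, in a joint quasi-invariant and hydrodynamic limit, the Enskog-type description of follow-the-leader interactions converges to the entropy solution of the Aw-Rascle model, also after shocks have formed. The monokinetic closure, the conservative form of the second equation and the entropy condition all follow from the kinetic dynamics. They come from the marker $v+p(W)$, which absorbs the mean acceleration exactly and is then subject only to local relaxation and to the fluctuations of single interactions.

The result also refines the conclusion of~\cite{DT} that the interactions must be deterministic. For a fixed headway law, noise with $\sigma^2|\log H|=o(\varepsilon)$ leaves the limit unchanged. Up to the logarithm, this includes all noise weaker than the Fokker-Planck scaling $\sigma^2=\varepsilon$, for which~\cite{DT} formally obtains a different system.

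We have not treated an exactly constant headway, a sensitivity vanishing at zero density, or the interactions non-linear in the speed proposed in~\cite{DT}. The main open problem is the limit at fixed $\gamma$. The conservation law~\eqref{exact} still holds there, but the bound $|v_\ast-v|\le1$ used in Lemma~\ref{lem:exp} is too crude. It would have to be replaced by a control of the squared relative speeds accumulated along each trajectory.

\end{document}
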